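\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
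\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Invariant primitives for gauge groups]{Invariant primitives on the Atiyah algebroid\\ of a gauge group bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear Lie group, $\G$ the gauge group of a principal $G$-bundle over a compact manifold $M$, and $Q\to N$ a principal $\G$-bundle. We determine the closed forms on $N$ that have a $\G$-invariant primitive on $Q$. An invariant polynomial of degree $m$, integrated over a $k$-cycle of $M$, has such a primitive if $k<m$; for the path fibration of $G$ this is due to Alekseev and Meinrenken. We prove that these primitives account for all cases, in every dimension and on every bundle. For compact $G$ we also find the kernel of $H^*(B\G;\R)\to H^*(B\G^\delta;\R)$, and the cohomology classes of $\G$ that are represented by invariant forms.
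\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a connected Lie group, $P\to M$ a principal $G$-bundle over a compact connected manifold, and $\G$ its gauge group. A principal $\G$-bundle $\pi\colon Q\to N$ determines a $G$-bundle over $N\times M$. Integrating the Chern--Weil form of an invariant polynomial $p$ of degree $m$ over a $k$-cycle $Z$ in $M$, one obtains closed forms
\[ \eta^p_Z\in\Om^{2m-k}(N).\]
In positive degree they become exact on $Q$. The question is whether the primitives can be taken $\G$-invariant, that is, in the complex $\Gamma(\wedge A^*)=\Om(Q)^\G$ of the Atiyah algebroid $A=TQ/\G$.

Alekseev and Meinrenken \cite{AM} studied the case where $M=S^1$ and $Q\to N$ is the path fibration $PG\to G$. They constructed invariant primitives $\varpi^p$, with equivariant extensions, for $m\ge2$. On the fiber these restrict to the invariant forms on the loop group of Pressley--Segal \cite[\S4.11]{PS}. For general $M$, the argument of Bott's vanishing theorem \cite{Bott} gives invariant forms $\varpi^p_Z$ with
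\[ d\varpi^p_Z=\pi^*\eta^p_Z\qquad\text{whenever } \dim Z<\deg p.\]

The purpose of this paper is to prove the converse. Adjoin to $\Om(N)$ free variables $y_\alpha$, one for each generating polynomial $p$ and basis cycle $Z$ with $\dim Z<\deg p$, and put $dy_\alpha=\eta^p_Z$. Call the resulting Koszul complex $\Kos(Q)$. Our main result, Theorem \ref{th:main}, says that for all connected linear groups $G$, all $P\to M$ and all $Q\to N$,
\[ \ker\big(H^*(N)\to H^*(A)\big)=\ker\big(H^*(N)\to H^*(\Kos(Q))\big).\]
Thus a closed form with an invariant primitive has one that is a polynomial in the $\varpi^p_Z$ and basic forms. Linearity of $G$ cannot be dropped (Example \ref{ex:heis}).

For compact $G$ we prove more, since the obstruction is already seen by the discrete group $\G^\delta$. In particular, the Atiyah--Bott generators of $H^*(B\G)$ with $\dim Z\ge\deg p$ satisfy no relations on flat bundles. So the range $\dim Z<\deg p$ is optimal. We do not treat the discrete group for general non-compact $G$, and we do not compute all of $H^*(A)$.

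If $M$ is a point and $G$ is compact, the theorem reduces to Chevalley's description of the cohomology of a principal bundle; see Milnor \cite{Mil} for Lie groups made discrete. For the circle it is closely related to the cohomology of the loop algebra \cite{PS}. Kumar \cite{Kum} showed that many generators of the cohomology of gauge groups have no bi-invariant representative, although they often have left-invariant ones. Corollary \ref{cor:left} says exactly which classes have left-invariant representatives. We know of no earlier proof of the converse in arbitrary dimension, and ours does not use the Lie algebra cohomology of $\G$.

The proof has three parts. In Section \ref{sec:flat}, flat bundles are described up to homology by local data on a triangulation of $M$. This is in the spirit of the Mather--Thurston theorem \cite{Thu,Nar}. In Section \ref{sec:lattice} we restrict the local data to virtually abelian groups, and build a rational model in the manner of Sullivan and Haefliger \cite{Sul,Hae}. This model has many relations. Section \ref{sec:retract} shows that on a fine triangulation they impose no further relations on the characteristic classes.

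\section{Review of gauge group bundles}
\subsection{The Atiyah algebroid}
Throughout, $M$ is compact and connected, possibly with boundary, and $N$ is a connected finite-dimensional manifold. Cohomology has real coefficients unless stated otherwise, and $S(\cdot)$ denotes a free graded commutative algebra.

A principal $\G$-bundle $Q\to N$ gives the $G$-bundle $\cP=(Q\times P)/\G$ over $N\times M$. Conversely, a $G$-bundle $\cP$ whose restrictions $\cP_y$ to the slices $\{y\}\times M$ are isomorphic to $P$ defines $Q$, with fibers $\operatorname{Iso}(P,\cP_y)$. This is the caloron correspondence \cite{MV,HMV}. The fiber $A_y$ consists of the $G$-invariant vector fields on $\cP$ along $\cP_y$ that project to a single vector in $T_yN$. We regard $\Om(N)$ as a subcomplex of $\Gamma(\wedge A^*)=\Om(Q)^\G$.

\subsection{Characteristic classes}\label{subsec:char}
Let $\theta$ be a connection on $\cP$, let $p\in (S^m\g^*)^G$, and let $Z$ be a smooth singular $k$-cycle in $M$. The form $\eta^p_Z=\int_Zp(F^\theta)$ represents the pull-back of a universal class $\mu^p(Z)\in H^{2m-k}(B\G)$.

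Suppose $G$ is compact. Choose rational homogeneous generators $p_i$ of $(S\g^*)^G$, of degrees $m_i$, and write $\mu_i=\mu^{p_i}$. The rationalization of $BG$ is $BG_\Q=\prod_i K(\Q,2m_i)$. The space $B\G$ is a component of $\Map(M,BG)$, and its rationalization is the corresponding component of $\Map(M,BG_\Q)$ \cite{AB,HMR}. By Thom's theorem, the latter is a product of Eilenberg--MacLane spaces. Its cohomology is freely generated by the $\mu_i(Z)$ of positive degree, where $Z$ runs over a basis of $H_*(M)$.

\subsection{The space $\bar Q$}
Let $\bar Q$ be the quotient of the smooth singular complex of $Q$ by $\G^\delta$. A simplex of $\bar Q$ is a simplex $\Delta^k\to N$, together with a flat connection in the $\Delta^k$-directions on the pull-back of $\cP$ to $\Delta^k\times M$. The map $\bar Q\to N$ is the homotopy pull-back of $B\G^\delta\to B\G$, and its fiber is denoted $\bar B\G$. Invariant forms can be integrated over the simplices of $\bar Q$. Hence we have maps
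\begin{equation}\label{eq:factor}
H^*(N)\to H^*(A)\to H^*(\bar Q).
\end{equation}
Neither $A$ nor $\bar Q$ changes if $G$ is divided by a finite central subgroup.

\section{Invariant primitives}
\subsection{The forms $\varpi^p_Z$}
Pull $\theta$ back to $Q\times P$, and let $\theta'$ be its component in the $P$-direction. Both $\theta$ and $\theta'$ are $\G$-invariant connections on $Q\times P\to Q\times M$. With $\theta_s=\theta'+s(\theta-\theta')$, put
\[ \varpi^p_Z=m\int_Z\int_0^1p(\theta-\theta',F^{\theta_s},\ldots,F^{\theta_s})\,ds\ \in\ \Gamma(\wedge^{2m-k-1}A^*).\]
\begin{proposition}\label{prop:prim}
For any Lie group $G$ and $k<m$, one has $d\varpi^p_Z=\eta^p_Z$. If a Lie group acts on $(\cP,\theta)$, covering an action on $N$ and the trivial action on $M$, the same holds with equivariant curvatures and the equivariant differential.
\end{proposition}
\begin{proof}
The transgression formula gives $d\varpi^p_Z=\eta^p_Z-\int_Zp(F^{\theta'})$. The curvature $F^{\theta'}$ has no component of bidegree $(2,0)$ on $Q\times M$. Hence $p(F^{\theta'})$ has degree at least $m$ along $M$, and its integral over $Z$ is zero. In the equivariant case the group acts on $Q\times P$ through the first factor. Thus $\theta'$ annihilates the generating vector fields, and its equivariant curvature is still $F^{\theta'}$.
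\end{proof}
For $Q=PG$ and $Z=S^1$, this recovers the existence of the primitives in \cite{AM}.

\subsection{The Koszul complex}\label{subsec:kos}
Let $G$ be connected and \emph{linear}, i.e.\ admitting a faithful finite-dimensional representation. Then $G=R\rtimes L$, where $R$ is simply connected solvable, and $L$ is a finite cover of the product of a compact torus and an adjoint semisimple group \cite[Ch.~XVIII]{Hoch}. Choose homogeneous generators $p_i$ of the polynomial algebra $(S\mathfrak l^*)^L$, of degrees $m_i$, and pull them back to $\g$. Choose also cycles representing a basis of $H_*(M)$.

Let $\alpha=(i,Z)$ run over the pairs with $\dim Z<m_i$, and define
\[ \Kos(Q)=\Om(N)\otimes S(y_\alpha),\qquad dy_\alpha=\eta^{p_i}_Z.\]
Up to isomorphism over $\Om(N)$, this complex does not depend on $\theta$. Let $I\subset H=H^*(B\G)$ be the ideal generated by the classes $\mu_i(Z)$ with $\dim Z<m_i$.

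For compact $G$, the K\"unneth formula shows that $I$ contains every $\mu^p(Z)$ with $\dim Z<\deg p$. The complex $H\otimes S(y_\alpha)$, $dy_\alpha=\mu_i(Z)$, is a free resolution of $H/I$, and
\begin{equation}\label{eq:tor}
\Kos(Q)=\Om(N)\otimes_H\big(H\otimes S(y_\alpha)\big)\simeq\Om(N)\otimes^{\mathbb L}_H H/I.
\end{equation}
Here $H\to\Om(N)$ is given on generators by the Chern--Weil forms. Since $H$ is free, this map is unique up to homotopy. So exactness in $\Kos(Q)$ of a form on $N$ does not depend on the generators $p_i$, even if we allow complex ones.

\begin{theorem}\label{th:main}
Let $G$ be a connected linear Lie group, $Q\to N$ a principal $\G$-bundle, and $\om\in\Om(N)$ a closed form. The following are equivalent:
\begin{enumerate}
\item[(a)] $\om$ is exact in $\Kos(Q)$.
\item[(b)] $\om$ is exact in $\Gamma(\wedge A^*)$.
\end{enumerate}
If $G$ is compact, they are also equivalent to:
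\begin{enumerate}
\item[(c)] $[\om]$ pulls back to zero in $H^*(\bar Q)$.
\end{enumerate}
\end{theorem}
The substitution $y_\alpha\mapsto\varpi^{p_i}_Z$ shows (a)$\Rightarrow$(b), and \eqref{eq:factor} shows (b)$\Rightarrow$(c).

\begin{example}\label{ex:heis}
Let $G$ be the quotient of the 3-dimensional Heisenberg group by an infinite cyclic central subgroup. It is not linear, and its center is a circle. Let $M$ be a point, and let $Q\to\C P^2$ be induced from the Hopf bundle, with curvature $F$. All invariant polynomials of positive degree vanish on the center, so their Chern--Weil forms are zero. However,
\[ \Gamma(\wedge A^*)=\Om(\C P^2)\otimes\wedge(x,y,z),\qquad dx=dy=0,\quad dz=F-xy,\]
and $F^2=d\big(z(F+xy)\big)$. Thus an invariant primitive exists that the forms $\varpi^p_Z$ do not account for. Pulling back to $\C P^2\times M$ gives such an example for every $M$.
\end{example}

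\subsection{Reduction to compact semisimple groups}
\begin{lemma}\label{lem:reduce}
It suffices to prove {\rm(c)$\Rightarrow$(a)} for compact semisimple $G$.
\end{lemma}
\begin{proof}
First let $G$ be compact. Dividing by a finite central subgroup, we may assume $G=G'\times T_0$ with $G'$ semisimple and $T_0$ a torus. Write $\cP=\cP'\times_{N\times M}\cP_0$ accordingly. Let $N_1\to N$ be the torus bundle obtained by restricting $\cP_0$ to $N\times\{x\}$.

Over $N_1\times M$, the real Chern class of $\cP_0$ has no component in $H^2(N_1)\otimes H^0(M)$. So this bundle has a connection which is flat in the $N_1$-directions. Let $Q_1\to N_1$ correspond to the pull-back of $\cP'$. The connection defines a map $\bar Q_1\to\bar Q$ over $N$. Thus (c) for $Q$ implies (c), and hence (a), for $Q_1$.

The linear polynomials $p_i$ contribute to $\Kos(Q)$ only the variables $y_\alpha$ with $Z$ a point. Together with $\Om(N)$ these form the usual model of $\Om(N_1)$. Hence $\Kos(Q)\to\Kos(Q_1)$ is a quasi-isomorphism, and (a) holds for $Q$.

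Now let $G=R\rtimes L$ be linear, and assume (b). Since $R$ is contractible, $\cP$ reduces to $L$. The Atiyah algebroid $A_L$ of the reduction maps to $A$, so (b) holds for $A_L$. We may assume that $L$ is the product of an adjoint group and a torus. Reduce $\cP$ further to a bundle $\cP_C$ for a maximal compact subgroup $C$, with Cartan decomposition $\mathfrak l=\mathfrak c\oplus\mathfrak p$. Let $L_c\supset C$ be the compact form, with Lie algebra $\mathfrak c\oplus\sqrt{-1}\,\mathfrak p$. The $L$-bundle and the $L_c$-bundle induced from $\cP_C$ have the same complexified Atiyah algebroid. If we use a connection on $\cP_C$, they also have the same complexified Koszul complex. So (a) follows from the compact case.
\end{proof}
From now until the end of Section \ref{sec:retract}, $G$ is compact and semisimple.

\section{Flat bundles and homotopy limits}\label{sec:flat}
Write $X_\Q$ for the Bousfield--Kan $\Q$-completion of a space $X$. We use three facts \cite[I.5.5, VII.3.2, II.5.1]{BK}. Rational homology isomorphisms become equivalences after completion. If $X$ is connected and $H_1(X;\Q)=0$, then $X\to X_\Q$ is a rational homology isomorphism to a simply connected rational space. Finally, completion preserves fibrations with connected fiber and simply connected base.

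\subsection{Germs of gauge transformations}
Fix a smooth triangulation $K$ of $M$. For a subcomplex $X$, let $\G(X)$ be the simplicial group whose $k$-simplices are smooth $\Delta^k$-families of gauge transformations, taken as germs near $X$. Let $\G^\delta(X)$ be its group of vertices, and put
\[ \bar B(X)=\G(X)/\G^\delta(X).\]
This is the homotopy fiber of $B\G^\delta(X)\to B\G(X)$, and $\bar B(K)=\bar B\G$. Its $k$-simplices are the families $h(s,x)$, $s\in\Delta^k$, with $h(0,x)=1$, where the zeroth vertex is taken as the origin.

\begin{lemma}\label{lem:perfect}
The group $\pi_1\bar B(X)$ is perfect.
\end{lemma}
\begin{proof}
This group consists of homotopy classes, with fixed end points, of paths $g_s$ starting at $1$, multiplied pointwise. Let $f_j$ be the partial sums of a partition of unity. Then $g_s$ is the product of the paths
\[ g_{sf_{j-1}(x)}(x)^{-1}\,g_{sf_j(x)}(x).\]
Taking the functions of the partition small and with small supports, we see that the group is generated by paths $h_s$ that stay close to $1$ and are supported in a trivializing chart.

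Since $\g$ is semisimple, there are $a_j\in\g$ with $\sum_j(\Ad_{\exp a_j}-1)\g=\g$. By the implicit function theorem, $h=\prod_j[\exp a_j,\exp\xi_j(h)]$ for $h\in G$ near $1$, with smooth functions $\xi_j$ vanishing at $1$. Let $\chi$ be a cut-off function in the chart, equal to $1$ on the support of the path. Then $h_s$ is homotopic to the product of the commutators of the paths $\exp(s\chi a_j)$ and $\exp\xi_j(h_s)$.
\end{proof}

\begin{lemma}\label{lem:fib}
For every simplex $\sigma$, the restriction $\bar B(\sigma)\to\bar B(\p\sigma)$ is a fibration with connected fiber, and the fundamental group of the base acts trivially on the homology of the fiber.
\end{lemma}
\begin{proof}
A simplex $h(s,x)$ of $\bar B(\p\sigma)$ extends as $h(\chi(x)s,x)$, where $\chi$ is a cut-off function equal to $1$ near $\p\sigma$. So $\G(\sigma)$ acts transitively on $\bar B(\p\sigma)$, and the map is a fiber bundle. Its fiber is $\cN/\cN^\delta$, where $\cN$ is the kernel of $\G(\sigma)\to\G(\p\sigma)$.

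A loop in the base lifts to a path $g_s$ in $\G(\sigma)$ with $g_0=1$, and acts on the fiber as conjugation by $g_1$. A finite subcomplex of the fiber involves only gauge transformations that are trivial on some fixed neighborhood of $\p\sigma$. Choose $\chi$ equal to $0$ near $\p\sigma$ and to $1$ outside that neighborhood, and put $g'_s(x)=g_{s\chi(x)}(x)$. This is a path in $\cN$. On the finite subcomplex, conjugation by $g_1$ agrees with left multiplication by $g_1'$, which is homotopic to the inclusion.
\end{proof}

\begin{proposition}\label{prop:MT}
The map $\bar B\G\to\holim_{\tau\in K}\bar B(\tau)_\Q$ is a rational homology isomorphism.
\end{proposition}
\begin{proof}
Put $Y(X)=\holim_{\tau\in X}\bar B(\tau)_\Q$. We show by induction on the number of simplices that $Y(X)$ is a simply connected rational space, and that $\bar B(X)\to Y(X)$ is a rational homology isomorphism. For a closed simplex this follows from Lemma \ref{lem:perfect}. If $\sigma$ is attached to $X$ along its boundary, then
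\begin{align*}
\bar B(X\cup\sigma)&=\bar B(X)\times_{\bar B(\p\sigma)}\bar B(\sigma),\\
Y(X\cup\sigma)&\simeq Y(X)\times^h_{Y(\p\sigma)}Y(\sigma).
\end{align*}
By Lemma \ref{lem:fib} and Zeeman's comparison theorem, the fibers of $\bar B(\sigma)\to\bar B(\p\sigma)$ and of $Y(\sigma)\to Y(\p\sigma)$ have the same rational homology. The Serre spectral sequences over $\bar B(X)$ and $Y(X)$ now give the homology isomorphism for $X\cup\sigma$.

The space $Y(X\cup\sigma)$ is connected, and its homotopy groups, including $\pi_1$, are rational vector spaces. Its first homology vanishes by Lemma \ref{lem:perfect}. So it is simply connected.
\end{proof}

\subsection{The space $\cZ$}\label{subsec:Z}
Put $\cZ=\holim_\tau B\G^\delta(\tau)_\Q$. Near each simplex, $P$ is trivial. Consider the groupoid with two objects, $P$ and the trivial bundle, whose morphisms are germs of isomorphisms near $\tau$. It is functorial in $\tau$, and equivalent to each of its two vertex groups. The same holds with smooth families of germs. Hence we may replace $P$ by the trivial bundle in the diagrams $B\G^\delta(\tau)\to B\G(\tau)$. The constant gauge transformations then give equivalences $BG\simeq B\G(\tau)$, and we obtain a map
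\[ \zeta\colon\cZ\to\holim_\tau B\G(\tau)_\Q\simeq\Map(M,BG_\Q).\]
The homotopy fiber of $\zeta$ at $P$ is $\holim_\tau\bar B(\tau)_\Q$. Applying Proposition \ref{prop:MT} to the fibers over $N$, we find that
\begin{equation}\label{eq:compare}
H^*\big(N\times^h_{\Map(M,BG_\Q)}\cZ\big)\xrightarrow{\ \cong\ }H^*(\bar Q).
\end{equation}

The map $\zeta$ is determined by characteristic classes, as follows. For a contravariant diagram of spaces $\cF$, the homotopy colimit is glued from the products $\cF(\tau)\times\tau$. There is a natural homotopy class of maps
\[ \holim\cF\times M\to\hocolim\cF.\]
It is the evident map when $\cF$ is fibrant, so that $\holim\cF=\lim\cF$. The space $\hocolim B\G^\delta(\tau)$ carries a tautological $G$-bundle. Its classes $p_i$ extend uniquely to $\hocolim B\G^\delta(\tau)_\Q$. Their pull-backs to $\cZ\times M$ classify the adjoint of $\zeta$.

\section{A model for lattice gauge transformations}\label{sec:lattice}
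In this Section and the next we work over $\Q$. An \emph{algebra} is a commutative differential $\Z$-graded algebra with a second grading by \emph{weight}. The differential preserves weight, weights are non-negative, and the part of weight zero is $\Q$. The realization $\la\mathcal A\ra=\Hom(\mathcal A,\Om_{PL}(\Delta^\bullet))$ is formed ignoring weights. It takes colimits to limits, cofibrations to fibrations, and quasi-isomorphisms of cofibrant algebras to equivalences \cite{Sul,BG,Hin}.

\subsection{Diagrams on $K$}
Let $\Q^\tau$ have as basis the vertices $e_v$ of a simplex $\tau$, and let $E_\tau\subset\Q^\tau$ be the subspace where the coordinates sum to zero. The simplicial chains $C_k(\tau)=\wedge^{k+1}\Q^\tau$ form a covariant diagram on the poset of simplices. It is projective, since
\[ \Hom(C_k,\mathcal A)=\prod_{\dim\tau=k}\mathcal A(\tau),\]
and its colimit is $C_k(K)$. Thus $C_\bullet$ is a projective resolution of the constant diagram $\Q$. Similarly, the quotient $C_{\ge m}=C_\bullet/C_{<m}$ is a projective resolution of $\p C_m=\wedge^mE$.

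Write $C^{(i)}$ for $C_\bullet$ with $C_k$ placed in degree $2m_i-k$ and weight $m_i$, and $C^{(i)}_\ge$ for its quotient $C_{\ge m_i}$.

\begin{lemma}\label{lem:schur}
If a Schur functor $S_\nu$ is not an exterior power, then the diagram $\tau\mapsto S_\nu(E_\tau)$ is projective.
\end{lemma}
\begin{proof}
Order the vertices of $K$. The cosimplicial vector space $E_{\Delta^\bullet}$ has cohomology $\Q$, in degree $1$. By the Eilenberg--Zilber theorem, the cohomology of $S_\nu(E_{\Delta^\bullet})$ is $S_\nu$ of an odd line, which is zero. An acyclic cochain complex is a sum of two-term complexes $\Q\xrightarrow{1}\Q$. Under the Dold--Kan correspondence these become the cosimplicial vector spaces $C_k(\Delta^\bullet)$. So $S_\nu(E)$ is a direct sum of diagrams $C_k$.
\end{proof}

\subsection{The groups $\Gamma(\tau)$}
Let $T\subset G$ be a maximal torus, $\Lambda=\ker(\exp)\subset\ft$ its lattice, and $W$ the Weyl group. We write $\ft^*$ for $\Hom(\Lambda,\Q)$. Choose a finite subgroup $\widetilde W\subset N_G(T)$ mapping onto $W$ \cite{Tits}, and a smooth partition of unity $\chi_v$ subordinate to the open stars of $K$.

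Let $V(\tau)=\Lambda^\tau/\Lambda$ be the group of $\Lambda$-valued functions on the vertices of $\tau$, modulo constants. There are homomorphisms, compatible with restriction to faces,
\[ \Gamma(\tau)=V(\tau)\rtimes\widetilde W\to\G^\delta(\tau),\qquad(\ell,n)\mapsto\exp\Big(\sum_{v\in\tau}\chi_v\,\ell(v)\Big)\,n.\]
Here we use the trivial bundle, as explained in Section \ref{subsec:Z}. The rational cohomology of $\Gamma(\tau)$ is
\[ \cR(\tau)=\big(\wedge(E_\tau\otimes\ft^*)\big)^W.\]
We give it the zero differential, and let weight equal degree. Note that $\cR^1=0$, since $G$ is semisimple.

Let $\xi\colon EV(\tau)\to V(\tau)\otimes\R$ be the equivariant map that is affine on simplices and is the inclusion on vertices. The components of $d\xi$ are closed 1-forms on $BV(\tau)$. Taking $W$-invariant products gives a natural quasi-isomorphism
\begin{equation}\label{eq:formal}
\cR(\tau)\to\Om_{PL}(B\Gamma(\tau)).
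\end{equation}
Hence the cohomology of $\hocolim B\Gamma(\tau)$ is that of the complex $\Hom(C_\bullet,\cR)$. The inclusion $\wedge^mE\otimes S^m\ft^*\subset\wedge^m(E\otimes\ft^*)$ and the polynomial $p_i|_\ft$ define a map $j_i\colon\wedge^{m_i}E\to\cR$.

\begin{lemma}\label{lem:class}
After rescaling $j_i$ by a non-zero constant, the class $p_i$ of the tautological bundle on $\hocolim B\Gamma(\tau)$ is represented by
\[ \epsilon_i\colon C^{(i)}\to\cR,\]
equal to $j_i\circ\p$ on $C_{m_i}$ and to zero on the other $C_k$.
\end{lemma}
\begin{proof}
Linear interpolation allows us to replace $\chi_v$ by the barycentric coordinates $x_v$. It is enough to compute on the finite cover $\hocolim BV(\tau)$, where the bundle reduces to $T$. Over $BV(\tau)\times\tau$ it has the connection $\sum_v\xi_v\,dx_v$, up to sign, and these connections are compatible with faces. The curvature is $\pm\sum_vd\xi_v\wedge dx_v$. So its Chern--Weil form for $p_i$ has bidegree $(m,m)$, where $m=m_i$. The integral of this form over an $m$-simplex $[v_0,\ldots,v_m]$ is
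\[ \pm\,p_i(d\xi_{v_1}-d\xi_{v_0},\ldots,d\xi_{v_m}-d\xi_{v_0}).\]
This is a fixed non-zero multiple of $j_i(\p[v_0,\ldots,v_m])$.
\end{proof}

\subsection{The algebra $\cD$}
Factor the map of diagrams of algebras defined by the $\epsilon_i$ as a cofibration followed by a quasi-isomorphism,
\[ S\Big(\bigoplus_iC^{(i)}(\tau)\Big)\to\cM(\tau)\xrightarrow{\ \simeq\ }\cR(\tau).\]
That is, $\cM$ is built by attaching generators of positive weight, one simplex at a time. Put $\cD=\colim_\tau\cM(\tau)$. Then $\la\cD\ra=\holim_\tau\la\cM(\tau)\ra$.

By \eqref{eq:formal}, the natural map $B\Gamma(\tau)\to\la\cM(\tau)\ra$ is a rational homology isomorphism to a simply connected rational space. So the diagram $\la\cM(\tau)\ra$ is equivalent to $B\Gamma(\tau)_\Q$, and we obtain a map $\la\cD\ra\to\cZ$.

Let $\cH$ be the free algebra on symbols $\mu_i(Z)$ of degree $2m_i-\dim Z$ and weight $m_i$, with zero differential. Here $Z$ runs over the entire basis of $H_*(M;\Q)$, so that non-positive degrees occur. We have $\la\cH\ra\simeq\Map(M,BG_\Q)$. The maps $C^{(i)}(K)\to\cD$ and a choice of cycles define $\cH\to\cD$. By Lemma \ref{lem:class} and the description of $\zeta$ in Section \ref{subsec:Z}, the composition
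\begin{equation}\label{eq:overmap}
\la\cD\ra\to\cZ\xrightarrow{\ \zeta\ }\Map(M,BG_\Q)
\end{equation}
is homotopic on each component to the realization of $\cH\to\cD$.

By induction on weight, choose a relative minimal model $\cH\otimes SU\xrightarrow{\simeq}\cD$. The next estimate does not depend on $K$.

\begin{proposition}\label{prop:U}
The space $U$ is finite-dimensional in each weight. Its part of weight $w$ lies in degrees at least $\max(2,w/2)$.
\end{proposition}
\begin{proof}
The space $U$ is the cohomology of the cone of the map on indecomposables of $\cH\to\cD$. Indecomposables commute with colimits, and the derived indecomposables of $\cR$ are given by its Harrison complex $\operatorname{Harr}(\cR)$. So $U$ is the cohomology of the homotopy colimit of the cone of the composition
\[ \bigoplus_iC^{(i)}\to\bigoplus_i\wedge^{m_i}E\to\operatorname{Harr}(\cR).\]
Here $\wedge^{m_i}E$ has degree and weight $m_i$. We consider the two maps separately.

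The cone of the first map is equivalent to the sum of the complexes $C_{<m_i}$, with $C_k$ in degree $2m_i-k-1$. Its homotopy colimit is finite-dimensional. The $i$-th summand has weight $m_i$ and lies in degrees at least $m_i\ge2$.

For the second map, a Harrison chain of length $l$ and weight $w$ has degree $w-l+1$. We have $l\le w/2$ because $\cR^1=0$, so this degree is at least $w/2+1\ge2$. In each weight, the map is a morphism of complexes of finite sums of Schur functors in $E$.

Now evaluate on an odd line $E$. This operation is exact and preserves tensor products. It annihilates precisely those Schur functors that are not exterior powers. It turns $\cR$ into $(S\ft^*)^W$, which is the polynomial algebra on the $p_i$ by Chevalley's theorem. The Harrison cohomology of this algebra has the $p_i$ as a basis, so the second map becomes a quasi-isomorphism.

It follows that the second map identifies $\bigoplus_i\wedge^{m_i}E$ with the sum of all exterior powers in the cohomology of $\operatorname{Harr}(\cR)$. The cohomology of its cone consists of the remaining Schur functors. These are projective diagrams by Lemma \ref{lem:schur}. Passing to the homotopy colimit therefore leaves their degrees unchanged.
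\end{proof}

Now let $H=H^*(B\G;\Q)$. Specialize $\cH\to H$ by sending the generators of negative degree to zero, and those of degree zero to the characteristic numbers of $P$. This gives a relative Sullivan algebra $H\otimes SU$, with $U$ of finite type and in degrees at least $2$. Since $U$ has no elements of degree $\le0$, its realization $Y$ is the part of $\la\cH\otimes SU\ra$ over the component $\la H\ra$ of $P$. The specialized differential does not raise the weight of the factor $SU$.

\section{The retraction onto $H/I$}\label{sec:retract}
\subsection{The algebra $\cB$}
Fix a smooth triangulation $K_0$ of $M$, and let $K$ be a subdivision. For $\tau\in K$, let $c\tau$ be the smallest simplex of $K_0$ containing $\tau$. For each vertex $v$ of $K$, choose a vertex $s(v)$ of $K_0$ whose barycentric coordinate at $v$ is largest. Then $s\colon K\to K_0$ is a simplicial approximation to the identity.

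Let $\cB$ be the commutative algebra, in degree zero, generated by elements $t$ and $\rho_a(v)$ of weight one. Here $a$ runs over the vertices of $K_0$ and $v$ over those of $K$. The relations are
\begin{align}
&\rho_a(v)=0\quad\text{if $a$ is not a vertex of $cv$},\qquad\sum_a\rho_a(v)=t,\label{eq:lin}\\
&\big(\rho_a(v)-\rho_a(v')\big)\big(\rho_b(v)-\rho_b(v')\big)=0\quad\text{for all edges $vv'$ of $K$}.\label{eq:quad}
\end{align}
One may view $\rho$ as a partition of unity with total mass $t$, whose values at adjacent vertices are first order neighbors in the sense of Kock \cite{Kock}.

\begin{proposition}\label{prop:t}
Given $w$, one has $t^w\ne0$ for every sufficiently fine subdivision $K$.
\end{proposition}
\begin{proof}
Give the vertex set $\mathsf V$ of $K$ the sup metric in the barycentric coordinates of $K_0$. Fix $0<\delta<1/(\dim M+1)$. Let $\eps$ and $\Pi$ be as in Proposition \ref{prop:op} of the Appendix. Since $\eps$ depends only on $w$ and $\delta$, we may assume that all edges of $K$ have length at most $\eps$.

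Let $\mathbf 1_a$ be the indicator function of $s^{-1}(a)\subset\mathsf V$. Define a multilinear form on the span of the symbols $\rho_a(v)$ by
\[ \rho_{a_1}(v_1)\otimes\cdots\otimes\rho_{a_w}(v_w)\mapsto\Pi(\mathbf 1_{a_1}\otimes\cdots\otimes\mathbf 1_{a_w})(v_1,\ldots,v_w).\]
If $a$ is not a vertex of $cv$, then $\mathbf 1_a$ vanishes within distance $\delta$ of $v$. So the form respects the first relation in \eqref{eq:lin}, by property (i) of $\Pi$. By (ii), summing over $a_j$ gives a result independent of $v_j$. Thus the form descends to $\cB_1^{\otimes w}$, and its value on $t^{\otimes w}$ is $1$. By (iii), it annihilates the tensor in \eqref{eq:quad}, inserted in any two slots. Its symmetrization is therefore a functional on $\cB_w$ with value $1$ on $t^w$.
\end{proof}

\subsection{A homomorphism from $\cD$}
Write $\bar\mu_i(Z)$ for the image of $\mu_i(Z)\in\cH$ in $H/I$.
\begin{proposition}\label{prop:f}
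There is a morphism of differential graded algebras
\[ f\colon\cD\to\cB\otimes H/I\]
that maps the part of weight $w$ to $\cB_w\otimes H/I$, and satisfies $f(\mu_i(Z))=t^{m_i}\bar\mu_i(Z)$.
\end{proposition}
\begin{proof}
By \eqref{eq:lin}, the map
\[ \psi\colon\Q^\tau\to\cB_1\otimes\Q^{c\tau},\qquad e_v\mapsto\sum_a\rho_a(v)\,e_a\]
is natural in $\tau$ and takes $E_\tau$ to $\cB_1\otimes E_{c\tau}$. By \eqref{eq:quad}, the quadratic map
\[ u\mapsto\psi(u)\otimes\psi(u)\in\cB_2\otimes E_{c\tau}\otimes E_{c\tau}\]
vanishes on the vectors $e_v-e_{v'}$. Their squares span $S^2E_\tau$, so it vanishes on all of $E_\tau$.

Put
\[ \cR'=S\Big(\bigoplus_i\wedge^{m_i}E\Big),\qquad\cR''=\bigoplus_w\wedge^wE\otimes(S^w\ft^*)^W.\]
The $j_i$ define a map $j\colon\cR'\to\cR$, and the identity of $E\otimes\ft^*$ defines a map $\cR\to\cR''$. Both $\cR'$ and $\cR''$ are graded by the monomials in the $p_i$. For a monomial of weight $w$, the two components are quotients of $E^{\otimes w}$, and the second is $\wedge^wE$. So $\cR'\to\cR''$ is onto, and its kernel is spanned by the images of tensors $\cdots\otimes u\otimes u\otimes\cdots$.

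The algebra map $\cR'(\tau)\to\cB\otimes\cR'(c\tau)$ induced by $\psi$ annihilates these tensors. It therefore factors through $\cR''(\tau)$. We obtain natural algebra maps
\[ \Psi\colon\cR(\tau)\to\bigoplus_w\cB_w\otimes\cR'(c\tau)_w,\qquad\Psi\circ j_i=\wedge^{m_i}\psi.\]

We claim that, for $m=m_i$, the cocycle $\Psi\circ\epsilon_i=\wedge^m\psi\circ\p$ is cohomologous to $t^m\,\p\circ s$. Indeed, \eqref{eq:lin} gives $\p\circ\wedge^{k+1}\psi=t\,(\wedge^k\psi)\circ\p$. Hence the maps $t^{m-1-k}\wedge^{k+1}\psi$ for $k<m$, together with $\wedge^m\psi\circ\p$, form a chain map from $C_\bullet(\tau)$ to the resolution
\[ \cB_m\otimes\big(\wedge^mE_{c\tau}\to C_{m-1}(c\tau)\to\cdots\to C_0(c\tau)\big)\]
of the constant diagram $\cB_m$. This chain map lifts $1\mapsto t^m$. So does the chain map given by $t^ms$ in dimensions below $m$ and by $t^m\p\circ s$ in dimension $m$. Since $C_\bullet$ is projective, the two are homotopic, which proves the claim.

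Put $\cM'=S(\bigoplus_iC^{(i)}_\ge)$. Then $\cM'\to\cR'$ is a surjective quasi-isomorphism. As $\cM$ is cofibrant, $\Psi$ lifts to a map $\cM(\tau)\to\bigoplus_w\cB_w\otimes\cM'(c\tau)_w$. By the claim, its restriction to $C^{(i)}$ is homotopic to $t^{m_i}s$. Passing to colimits gives
\[ \cD\to\cB\otimes S\Big(\bigoplus_iC^{(i)}_\ge(K_0)\Big).\]
This map takes $\mu_i(Z)$ to a cocycle cohomologous to $t^{m_i}$ times the image of $Z$ in $C^{(i)}_\ge(K_0)$.

The map $H_k(K_0)\to H_k(C_{\ge m_i}(K_0))$ is injective for $k\ge m_i$. For $k<m_i$ it is zero, and so is $\bar\mu_i(Z)$. Hence there are chain maps $C^{(i)}_\ge(K_0)\to H/I$ taking each cycle $Z$ to $\bar\mu_i(Z)$. Composing with the algebra map they define gives $f$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
By Lemma \ref{lem:reduce}, it remains to prove (c)$\Rightarrow$(a) for our compact semisimple group $G$. Let $\om$ satisfy (c), and put $w=2\deg\om$. Choose $K$ so that $t^w\ne0$, and choose a functional $\lambda_w$ on $\cB_w$ with $\lambda_w(t^w)=1$. For $b\in\cB_j$ with $j\le w$, put $\lambda(b)=\lambda_w(t^{w-j}b)$. Then $\lambda(1)=1$, and $\lambda(tb)=\lambda(b)$ if $j<w$.

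Consider the differential graded $H$-submodule
\[ \mathsf F=H\otimes(SU)_{\le w}\subset H\otimes SU,\]
where the subscript refers to weight. Pull $f$ back to $\cH\otimes SU$, and define an $H$-linear map
\[ r\colon\mathsf F\to H/I,\qquad r(x)=(\lambda\otimes\mathrm{id})f(x)\quad\text{for }x\in(SU)_{\le w}.\]
We have $r(1)=1$, and $r$ is a chain map. To see this, write $dx=\sum_jh_jx_j$ in $\cH\otimes SU$, with $h_j\in\cH$ of weight $w_j$. Every term has the same weight as $x$, so
\[ r(dx)=\sum_j\bar h_j\,r(x_j)=(\lambda\otimes\mathrm{id})\sum_jt^{w_j}\bar h_j\,f(x_j)=(\lambda\otimes\mathrm{id})f(dx)=0.\]
The module $\mathsf F$ is obtained from $H\cdot1$ by attaching free generators in order of weight. So $r$ lifts to the resolution of $H/I$, giving an $H$-linear chain map
\[ \tilde r\colon\mathsf F\to H\otimes S(y_\alpha),\qquad\tilde r(1)=1.\]

By \eqref{eq:compare} and \eqref{eq:overmap}, the class of $\om$ vanishes on $N\times^h_{\la H\ra}Y$. This space is a tower of principal fibrations over $N$, with fibers $K(\Q,j)$, $j\ge2$, and with finitely many for each $j$. By the Hirsch lemma, its real cohomology is computed by $\Om(N)\otimes_H(H\otimes SU)$. Hence $\om=dx$ in that complex.

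By Proposition \ref{prop:U}, elements of $SU$ of degree less than $\deg\om$ have weight at most $w$. So $x\in\Om(N)\otimes_H\mathsf F$. Applying $\mathrm{id}\otimes\tilde r$ and using \eqref{eq:tor}, we obtain a primitive of $\om$ in $\Kos(Q)$.\qed

\section{Applications}
\subsection{Universal classes}
\begin{corollary}\label{cor:univ}
Let $G$ be a connected linear Lie group. A class in $H^*(B\G)$ has an invariant primitive on every principal $\G$-bundle if and only if it lies in $I$. If $G$ is compact, then
\[ I=\ker\big(H^*(B\G)\to H^*(B\G^\delta)\big).\]
In that case the classes $\mu_i(Z)$ with $m_i\le\dim Z<2m_i$ generate a free graded commutative subalgebra of $H^*(B\G^\delta)$.
\end{corollary}
\begin{proof}
Classes in $I$ have invariant primitives by Proposition \ref{prop:prim}. For the converse, take a highly connected map $N\to B\G$. Since $G$ is homotopy equivalent to a compact group, $H$ is free. So we may choose an algebra map $H\to\Om(N)$ inducing the pull-back in cohomology. The resulting map $H\otimes S(y_\alpha)\to\Kos(Q)$ is a quasi-isomorphism in a range of degrees, as large as we wish. An element of $H$ is exact in $H\otimes S(y_\alpha)$ exactly when it lies in $I$. Now apply Theorem \ref{th:main}, noting that $\bar Q\to B\G^\delta$ is also highly connected.
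\end{proof}

\begin{example}
For the path fibration $PG\to G$, the same argument applies with the exterior algebra $H^*(G)$ in place of $H$. Thus, for connected linear $G$, the kernel of $H^*(G)\to H^*(A)$ is exactly the ideal generated by the classes $[\eta^p]$, $\deg p\ge2$, of \cite{AM}.
\end{example}

\begin{remark}
The equivalence of (a) and (b) also holds equivariantly, for a compact group $D$ acting as in Proposition \ref{prop:prim}. Apply the theorem to $(Q\times E)/D\to(N\times E)/D$, where $E$ is a highly connected manifold with a free $D$-action. Cartan's map from equivariant forms to forms on the quotient preserves $\G$-invariance. It is a quasi-isomorphism in a range of degrees on the base, hence also on the Koszul complexes.
\end{remark}

\subsection{Invariant forms on the gauge group}
Let $G$ be compact, and let $\G^0$ be the identity component of $\G$. The algebra $H^*(\G^0)$ is freely generated by the cohomology suspensions $\sigma_i(Z)$ of the $\mu_i(Z)$ of degree at least $2$.
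\begin{corollary}\label{cor:left}
A class in $H^*(\G^0)$ is represented by a left-invariant form if and only if it is a polynomial in the $\sigma_i(Z)$ with $\dim Z<m_i$.
\end{corollary}
\begin{proof}
By inversion we may work with right-invariant forms. For $\dim Z<m_i$, the restriction of $\varpi^{p_i}_Z$ to a fiber is such a form, and represents $\pm\sigma_i(Z)$.

Conversely, suppose $\gamma\in\pi_{j-1}(\G^0)$, $j\ge2$, is annihilated by all these classes. For the bundle $Q\to S^j$ with clutching function $\gamma$, all the forms $dy_\alpha$ are exact on $S^j$. So the volume form is not exact in $\Kos(Q)$, and by Theorem \ref{th:main} its class is non-zero on $\bar Q$. By the Wang sequence, $\gamma$ maps to zero in $H_{j-1}(\bar B\G)$.

The map $H_*(\G^0)\to H_*(\bar B\G)$ is $H_*(\G^0)$-linear, so it annihilates the ideal generated by all such $\gamma$. The class of a right-invariant form is pulled back from $\bar B\G$, and hence vanishes on this ideal. But $H_*(\G^0)$ is free commutative on $\pi_*(\G^0)\otimes\R$, and the $\sigma_i(Z)$ are primitive. So the annihilator of the ideal is the stated subalgebra.
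\end{proof}

\subsection{Algebraic $K$-theory}
Karoubi \cite[Appendix 4]{Kar} showed that, for odd $j$, the image of $K_j(C^\infty(M,\C))$ in topological $K$-theory has rank at least $\dim H^j(M)$; see the discussion in \cite[\S1]{Bun}. Our theorem gives the exact rational image.
\begin{corollary}
For $j\ge1$, the Chern character identifies the image of
\[ K_j(C^\infty(M,\C))\otimes\Q\to K^{-j}(M)\otimes\Q\]
with $\bigoplus_{l\ge0}H^{j+2l}(M;\Q)$.
\end{corollary}
\begin{proof}
Let $\G=C^\infty(M,GL_n(\C))$. The kernel of $H^*(B\G)\to H^*(B\G^\delta)$ contains $I$ by Proposition \ref{prop:prim}. It is contained in $I$ by Corollary \ref{cor:univ} for $U(n)$. So the image in homology is the annihilator of $I$.

For $n\to\infty$ the map in homology is a morphism of connected cocommutative Hopf algebras. By the Milnor--Moore theorem, the image of rational $K$-theory consists of the primitive elements of its image. These are the classes whose Chern character vanishes in all degrees $k=2m-j$ with $k<m$, that is, with $k<j$.
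\end{proof}

\appendix
\section{An operator on functions of several variables}
Let $\mathsf V$ be a finite metric space. For $F\colon\mathsf V^w\to\Q$ and $i\ne j$, put
\[ \Delta_{ij}F=F(v_i,v_j)+F(v_j,v_i)-F(v_i,v_i)-F(v_j,v_j),\]
where only the $i$-th and $j$-th arguments are displayed. Call $F$ \emph{$\eps$-good} if, for all $i\ne j$, the function $\Delta_{ij}F$ vanishes wherever $d(v_i,v_j)\le\eps$. A linear operator $\Pi$ has \emph{range} $\delta$ if $\Pi F(v_1,\ldots,v_w)$ depends only on the values $F(v_1',\ldots,v'_w)$ with $d(v_i,v_i')\le\delta$ for all $i$.

\begin{proposition}\label{prop:op}
For all $w$ and $\delta>0$ there is $\eps>0$ with the following property. For every finite metric space $\mathsf V$, there is a linear operator $\Pi$ on functions $\mathsf V^w\to\Q$ such that:
\begin{enumerate}
\item[(i)] $\Pi$ has range $\delta$.
\item[(ii)] $\Pi1=1$, and if $F$ is independent of $v_i$, then so is $\Pi F$.
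\item[(iii)] $\Pi F$ is $\eps$-good for every $F$.
\end{enumerate}
\end{proposition}

We begin with a finite set $X$ carrying an equivalence relation $\sim$. On functions $X^w\to\Q$, define
\[ D_X=\sum_{i<j}\mathbf 1_{\{v_i\sim v_j\}}\,\Delta_{ij}.\]
\begin{lemma}\label{lem:proj}
There is a polynomial $q$ with $q(0)=1$ such that $q(D_X)$ is a projection onto the space of functions $F$ with $\Delta_{ij}F=0$ wherever $v_i\sim v_j$.
\end{lemma}
\begin{proof}
The operator $D_X$ does not change the class of any argument. So we may restrict to a product $X_1\times\cdots\times X_w$ of equivalence classes. Choose a base point in each class, and let $\mathfrak m_i$ be the space of functions on $X_i$ vanishing there. The functions on the product decompose as $\bigoplus_J\bigotimes_{i\in J}\mathfrak m_i$, where $J\subset\{1,\ldots,w\}$.

For two arguments in the same class,
\[ \Delta(f\otimes g)=f\otimes g+g\otimes f-fg\otimes1-1\otimes fg,\]
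and this is zero if $f$ or $g$ is constant. So $D_X$ is triangular with respect to $|J|$. Its diagonal block for $J$ is $\sum(1+(ij))$, summed over the transpositions of indices $i<j$ in $J$ with $X_i=X_j$.

This block is a sum of positive semi-definite operators. It is therefore semisimple, and its kernel consists of the tensors that are antisymmetric under these transpositions. Such tensors are annihilated by every $\Delta_{ij}$ with $X_i=X_j$. By counting dimensions, they span the whole generalized kernel of $D_X$. Thus the generalized kernel equals both the kernel and the space in the statement, and the projection onto it is a polynomial in $D_X$.
\end{proof}

\begin{lemma}\label{lem:Xi}
For $w\ge2$ and $\delta>0$, there is an operator $\Xi$ of range $\delta$ that fixes all $\delta$-good functions and takes every function to a $\delta/w^{w-1}$-good one.
\end{lemma}
\begin{proof}
Put $\eps_r=\delta/w^{r-1}$. On a subset $X\subset\mathsf V$ with $r$ elements, $2\le r\le w$, let $\sim$ be the equivalence relation generated by $d\le\eps_r$. Its classes have diameter at most $(w-1)\eps_r\le\eps_{r-1}$.

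Define $\Xi_rF$ as follows. At a tuple whose set of entries $X$ has exactly $r$ elements, it equals $q(D_X)(F|_{X^w})$, with $q$ as in Lemma \ref{lem:proj}. At all other tuples it equals $F$. The operator $\Xi_r$ has range $(w-1)\eps_r$ and fixes $\delta$-good functions.

Suppose $F$ is $\eps_{r-1}$-good on $X'^{\,w}$ for all subsets $X'$ with fewer than $r$ elements. If $|X|=r$ and $X'\subsetneq X$, then $D_XF=0$ on $X'^{\,w}$. Since $D_X$ commutes with restriction to $X'^{\,w}$, we have $q(D_X)F=F$ there. Consequently $\Xi_rF=q(D_X)F$ on all of $X^w$, and this function is $\eps_r$-good. Thus $\Xi_rF$ is $\eps_r$-good on all subsets with at most $r$ elements.

Every function is good on one-element subsets. By induction, $\Xi=\Xi_w\cdots\Xi_2$ takes every function to an $\eps_w$-good one. Its range is $\sum_{r=2}^w(w-1)\eps_r\le\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:op}]
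For $J\subset\{1,\ldots,w\}$ we construct operators $\pi_J$ of range $|J|\delta/w$, acting only on the variables in $J$. We require two properties. First, $\pi_JF=0$ if $F$ is independent of some $v_i$ with $i\in J$. Second, the operator $\Pi_J=\sum_{J'\subset J}\pi_{J'}$ takes every function to one that is $\eps_{|J|}$-good in the variables of $J$, where $\eps_{|J|}>0$ does not depend on $\mathsf V$.

Take $\pi_\emptyset=1$, $\pi_{\{i\}}=0$ and $\eps_1=\delta$. For $|J|\ge2$, let $\Xi$ be the operator of Lemma \ref{lem:Xi} in the variables of $J$, with $\min(\delta/w,\eps_{|J|-1})$ in place of $\delta$. Put
\[ \Pi'_J=\sum_{J'\subsetneq J}\pi_{J'},\qquad\pi_J=(\Xi-1)\,\Pi'_J.\]
Then $\pi_J$ has the required range, and $\Pi_J=\Xi\,\Pi_J'$ has the second property.

If $F$ is independent of $v_i$ with $i\in J$, then $\Pi'_JF=\Pi_{J\setminus\{i\}}F$. This function is independent of $v_i$, and is $\eps_{|J|-1}$-good in the other variables of $J$. So it is $\eps_{|J|-1}$-good in all variables of $J$. Hence $\Xi$ fixes it, and $\pi_JF=0$.

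The operator $\Pi=\Pi_{\{1,\ldots,w\}}$ satisfies (i) and (iii). It satisfies (ii) because $\Pi1=\pi_\emptyset1$, and because $\Pi F=\Pi_{\{1,\ldots,w\}\setminus\{i\}}F$ whenever $F$ is independent of $v_i$.
\end{proof}

\end{document}
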